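\documentclass[reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}} \newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}} \newcommand{\G}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}} \newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lb}{\langle} \newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim} \newcommand{\gs}{\gtrsim}
\newcommand{\Hh}[1]{\widehat{H}^{1/2}_{#1}}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of local well-posedness for the periodic DNLS]
{A short proof of local well-posedness for the periodic derivative
nonlinear Schr\"odinger equation in Fourier--Lebesgue spaces}
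\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gr\"unrock and Herr that the
periodic derivative nonlinear Schr\"odinger equation is locally
well-posed in $\Hh{r}(\T)$ for $\frac43<r\le2$, including the power law
for the lifespan. The nonlinear estimates follow from Bourgain's $L^6$
estimate and H\"older's inequality, applied on the cubes of a Whitney
decomposition of frequency space.
\end{abstract}
\maketitle

\section{Introduction and main result}
\noindent
We study the initial value problem
\begin{equation}\label{dnls}\tag{DNLS}
 i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u),\qquad u(0)=u_0,
\end{equation}
on $\T=\R/2\pi\Z$. On the line, Hayashi and Ozawa \cite{HO} removed the
worst part of the nonlinearity by a gauge transform, and Takaoka
\cite{Ta} proved local well-posedness in $H^{1/2}$. Herr \cite{He} found
a periodic version of the transform and reached the same regularity on
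$\T$. The critical space for scaling is $L^2$. One can approach it by
keeping the half derivative and relaxing the summability of the Fourier
coefficients.

\begin{definition}
For $1<r\le2$ and $\frac1r+\frac1{r'}=1$, the space $\Hh{r}(\T)$ consists
of all $f$ with
$\|f\|_{\Hh{r}}=\|\lb k\rb^{1/2}\widehat f(k)\|_{\ell^{r'}}<\infty$.
\end{definition}

On the line the range $1<r\le 2$ was settled by Gr\"unrock \cite{Gr}, and
Guo, Ren and Wang \cite{GRW} extended his result to modulation spaces. On
the circle, Gr\"unrock and Herr \cite{GH} treated $r>\frac43$ and showed
that their trilinear estimate fails for $r\le\frac43$. Deng, Nahmod and
Yue \cite{DNY} later covered $1<r\le\frac43$ by a much more elaborate
para-controlled construction. Our purpose is to give a simple proof of
the main result of \cite{GH}.

\begin{theorem}\label{main}
Let $\frac43<q\le r\le2$ and $\varepsilon>0$. There is
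$c=c(q,\varepsilon)>0$ with the following property. Let $R>0$ and
$0<T\le\min\{1,cR^{-2q'-\varepsilon}\}$, and give
\[
 B_R=\{u_0\in\Hh{r}(\T):\|u_0\|_{\Hh{q}}<R\}
\]
the metric of $\Hh{r}$. Then there is a continuous map
$S:B_R\to C([-T,T],\Hh{r}(\T))$ such that:
\begin{enumerate}
\item $Su_0$ solves \eqref{dnls}. For smooth $u_0$ it is the only smooth
solution, so in general it is the unique limit of smooth solutions.
\item $S$ is locally Lipschitz on subsets of $B_R$ with fixed $L^2$ norm.
\item $S$ is not uniformly continuous on any nonempty open subset of $B_R$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{GH}, solutions are understood through Duhamel's formula, and
only times $T\le1$ are considered. In \cite[Theorem 7.2]{GH} the power law
for $T$ is derived in terms of the norm of the \emph{gauged} datum, for
which \cite[Lemma 6.2]{GH} gives a bound exponential in $R$. We obtain the
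power law in terms of $u_0$ itself.
\end{remark}

The proof in \cite{GH} rests on a refined count of lattice points on
hyperbolas, a trilinear estimate in eight cases, a companion estimate in a
second norm, a refinement of the $L^6$ estimate, and multilinear
interpolation. None of these is needed here. We keep the gauge transform
and the resonance identity from \cite{He,GH}, and combine them with three
devices.

\subsection*{Modulation norms on a large circle}
We dilate the circle so that the lifespan becomes $1$, and measure each
unit block of frequencies in the space $V^2$ of \cite{KT,HHK}. Such norms
were used on the line by Guo \cite{Gu} and in \cite{GRW}; see also
\cite{OW} for modulation norms and dilations in the study of cubic NLS.
They make $L^2$ based estimates available. The only one we need is
Bourgain's $L^6$ estimate \cite{Bo}.

\subsection*{One partition of frequency space}
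This is the main simplification. We take a Whitney decomposition, a device
familiar from restriction theory \cite{TVV}, relative to the union of the
two resonant planes and the line on which both undifferentiated factors
have frequency zero. Each cube is estimated by H\"older's inequality. The
cubes of side $N$ contribute $N^{\frac12-\frac2{q'}+}$ in total, which is
summable precisely for $q>\frac43$. The quintic term is handled in the
same way and gives the same power.

\subsection*{A bounded background}
After dilation the low frequencies are small in $L^\infty$ but not in
$L^2$. We remove them by subtracting a Picard iterate, as was done for
slowly decaying data in \cite{DSS,Sc}.

\medskip
Section \ref{s:spaces} sets up the spaces and states the two nonlinear
estimates. Section \ref{s:str} contains the linear tools, and Sections
\ref{s:tri} and \ref{s:qui} prove the estimates. The gauge transform is
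treated in Section \ref{s:gauge}, and Theorem \ref{main} is proved in
Section \ref{s:wp}. We use the following notation.
\begin{itemize}
\item $p=q'\in[2,4)$, and $s$ is an exponent in $[2,p]$. In the end $s=r'$.
\item $\T_\lambda=\R/2\pi\lambda\Z$ with $\lambda\in\N$ carries Lebesgue
measure, and frequencies lie in $\lambda^{-1}\Z$. The mean value in $x$ is
$\E f$, and $\tau_hf=f(\cdot+h)$.
\item $U(t)=e^{it\partial_x^2}$ and $\D F(t)=\int_0^tU(t-t')F(t')\,dt'$.
\item $\nu,\theta>0$ are small. Implicit constants may depend on
$p,\nu,\theta$, but not on $\lambda$.
\end{itemize}

\section{Function spaces and main estimates}\label{s:spaces}
\noindent
For $N\in\{1,3,9,\dots\}$ and $m\in\Z$ let
$I^N_m=[N(m-\frac12),N(m+\frac12))$. Each $I^{3N}_m$ is the union of
$I^N_{3m-1}$, $I^N_{3m}$ and $I^N_{3m+1}$. Let $P^N_m$ be the Fourier
projection onto $I^N_m$, and put $\Pi_j=P^1_j$.

\begin{definition}
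Extend functions $u:[-1,1]\to L^2(\T_\lambda)$ by zero, and set
\[
 \|u\|_V^2=\sup_{t_0<\dots<t_n}\sum_k
 \|U(-t_{k+1})u(t_{k+1})-U(-t_k)u(t_k)\|_{L^2}^2,
\]
where the $t_k$ range over $\R$. The spaces $M_s\subset L^2(\T_\lambda)$
and $X_s\subset C([-1,1],L^2(\T_\lambda))$ are defined by the norms
\[
 \|f\|_{M_s}=\big\|\lb j\rb^{1/2}\|\Pi_jf\|_{L^2}\big\|_{\ell^s},\qquad
 \|u\|_{X_s}=\big\|\lb j\rb^{1/2}\|\Pi_ju\|_V\big\|_{\ell^s}.
\]
\end{definition}

Since $p<4$, the inequalities of H\"older and Sobolev give, uniformly in
$\lambda$,
\begin{equation}\label{emb}
 H^{1/2}=M_2\subset M_s\subset M_p\subset H^{1/4}\subset L^4 .
\end{equation}
We have $\sup_t\|u(t)\|_{L^2}\le\|u\|_V$ and
$\|U(t)f\|_{X_s}\ls\|f\|_{M_s}$. The space $X_s$ is complete, and its
elements with bounded frequency support are dense. Hence
$X_s\subset C([-1,1],M_s)$, and $\tau_h$ is a strongly continuous group of
isometries of $X_s$.

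The factors in our estimates are of two kinds.

\begin{definition}
A \emph{wave} is a piecewise continuous $v:[-1,1]\to L^2$ with bounded
frequency support and $[v]:=\|v\|_V<\infty$. A \emph{background} is a
function $v\in C^1([-1,1],L^\infty)$ with frequencies in
$(-\frac12,\frac12)$. It is extended to be constant in $t$ on either side
of $[-1,1]$, and its size is
$[v]:=\|v\|_B:=\|v\|_{L^\infty}+\|\partial_tv\|_{L^\infty}$. In both cases
we put
\[
 [v]_s=\big\|\lb j\rb^{1/2}[\Pi_jv]\big\|_{\ell^s}.
\]
Thus $[v]_s$ is the $X_s$ norm of a wave and the $B$ norm of a background.
\end{definition}

Projections, translates and $x$-derivatives of a factor are regarded as
factors of the same kind. If $f$ has frequencies in $[-1,1]$, then
\begin{equation}\label{low}
 \|\partial_xf\|_{L^\infty}\ls\|f\|_{L^\infty},\qquad
 \|U(t)f-f\|_{L^\infty}\ls|t|\,\|f\|_{L^\infty}\quad(t\in\R).
\end{equation}
Indeed, after a smooth cutoff the two symbols have $H^1(\R)$ norms $O(1)$
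and $O(|t|)$, which bound the $L^1$ norms of their kernels. As the
$2$-variation is at most the total variation, a background $b$,
restricted to $[-1,1]$, satisfies
\begin{equation}\label{BX}
 \|b\|_{X_s}\ls\|b\|_{L^\infty_tL^2_x}
 +\|(\partial_t-i\partial_x^2)b\|_{L^1_tL^2_x}\ls\lambda^{1/2}\|b\|_B .
\end{equation}

Call a wave $d$ a \emph{test wave} if
$\|\lb j\rb^{-1/2}[\Pi_jd]\|_{\ell^{s'}}\le1$.

\begin{lemma}\label{dual}
If $F\in L^1([-1,1],L^2)$ has bounded frequency support, then
$\|\D F\|_{X_s}\ls\sup_d|\iint F\bar d\,dx\,dt|$, where $d$ ranges over
the test waves.
\end{lemma}
\begin{proof}
Let $g(t)=U(-t)\Pi_j\D F(t)$. For $t_0<\dots<t_n$ in $[-1,1]$ we have
\[
 \Big(\sum_k\|g(t_{k+1})-g(t_k)\|_{L^2}^2\Big)^{1/2}=\iint F\bar d_j,
 \qquad d_j=\sum_k\mathbf 1_{[t_k,t_{k+1})}U(t)\phi_k,
\]
for suitable $\phi_k=\Pi_j\phi_k$ with $\sum_k\|\phi_k\|_{L^2}^2\le1$.
Here $[d_j]\le2$. Since $g(0)=0$, the jumps at $t=\pm1$ cost only a
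constant factor. Now sum over $j$ by the duality of $\ell^s$ and
$\ell^{s'}$.
\end{proof}

\begin{lemma}\label{seq}
Fix $N$. For a wave or background $v$ and a test wave $d$ put
\[
 \alpha(m)=(N\lb m\rb)^{\frac12}[P^N_mv],\quad
 \beta(m)=\frac{[P^N_md]}{(N\lb m\rb)^{1/2}},\quad
 \gamma(m)=\frac{[P^N_m\partial_xv]}{(N\lb m\rb)^{1/2}}.
\]
Then
\[
 \|\beta\|_{\ell^{s'}}\ls1,\qquad
 \|\alpha\|_{\ell^s}\ls N^{\frac12}[v]_s,\qquad
 \|\alpha\|_{\ell^s(\Z\setminus\{0\})}+\|\gamma\|_{\ell^s}
 \ls N^{\frac12-\frac1p}[v]_s .
\]
\end{lemma}
\begin{proof}
Let $a_j=\lb j\rb^{1/2}[\Pi_jv]$. We use
$[P^N_mv]^2\le\sum_{j\in I^N_m}[\Pi_jv]^2$. For $j\in I^N_m$ we have
$\lb j\rb\ls N\lb m\rb$, and the two sides are comparable if $m\ne0$. So
$\gamma(m)$, and also $\alpha(m)$ for $m\neq0$, is
$\ls\|a\|_{\ell^2(I^N_m)}\le N^{\frac12-\frac1p}\|a\|_{\ell^s(I^N_m)}$.
The same argument applies to $\beta$, without loss because $s'\le2$.
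Finally $\alpha(0)^2\le N\sum_j\lb j\rb^{-1}a_j^2\ls N\|a\|_{\ell^s}^2$.
\end{proof}

The gauged equation will be
\begin{equation}\label{gdnls}
 \partial_tv-i\partial_x^2v=\cN(v):=-\cT(v,v,v)+\tfrac i2\cQ(v),
\end{equation}
where
\begin{align*}
 \cT(v_1,v_2,v_3)&=v_1v_2\partial_x\bar v_3-v_1\E(v_2\partial_x\bar v_3)
 -v_2\E(v_1\partial_x\bar v_3),\\
 \cQ(v)&=(|v|^4-\E|v|^4)v-2\E|v|^2\,(|v|^2-\E|v|^2)v .
\end{align*}
Each term that contains $\E$ is an average of products of translates; for
instance $v_1\E(v_2\bar v_3)$ is the mean over $h$ of
$v_1\,\tau_hv_2\,\tau_h\bar v_3$. In particular $\cQ$ is controlled by an
estimate for plain products.

\begin{theorem}\label{multi}
Let $2\le s\le p<4$ and $\theta>0$. Let each $v_i$ be a wave or a
background, and let at least one factor in each product be a wave. Then
\begin{align}
 \|\D\cT(v_1,v_2,v_3)\|_{X_s}
 &\ls\lambda^\theta\sum_{k=1}^3[v_k]_s\prod_{i\ne k}[v_i]_p,\label{tri}\\
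 \|\D(v_1\bar v_2v_3\bar v_4v_5)\|_{X_s}
 &\ls\lambda^\theta\sum_{k=1}^5[v_k]_s\prod_{i\ne k}[v_i]_p.\label{qui}
\end{align}
\end{theorem}

\section{The Strichartz estimate and consequences}\label{s:str}
\noindent
If $f$ has frequencies in an interval of length $N\ge1$, then
\cite[Proposition 2.36]{Bo}
\begin{equation}\label{L6}
 \|U(t)f\|_{L^6([-1,1]\times\T_\lambda)}\ls(\lambda N)^\nu\|f\|_{L^2}.
\end{equation}
We recall the proof. By scaling we may take $\lambda=1$, with $\lambda N$
in place of $N$. Expand $|U(t)f|^2U(t)f$ over $k=k_1+k_2-k_3$. The terms
with $k\in\{k_1,k_2\}$ contribute $O(\|f\|_{L^2}^3)$ to the $L^2(\T^2)$
norm. For the others, the space-time frequency determines $k$ and the
nonzero integer $(k-k_1)(k-k_2)=O(N^2)$. By the divisor bound
\cite[Theorem 315]{HW} each frequency occurs $O(N^\nu)$ times, so
Cauchy--Schwarz and Plancherel give \eqref{L6}.

The next lemma transfers this to waves; it is a simple form of facts from
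\cite{KT,HHK}. Fix a Schwartz function $\varphi$ with $\int\varphi=1$ and
$\operatorname{supp}\widehat\varphi\subset[-\frac15,\frac15]$. For $L\ge1$
define
\[
 Q_Lz(t)=\int_\R L\varphi(L\sigma)\,U(\sigma)z(t-\sigma)\,d\sigma .
\]
At spatial frequency $\xi$, the time frequencies of $Q_Lz$ lie within
$L/5$ of $-\xi^2$. Norms and integrals in this section and the next two
are over $\R\times\T_\lambda$.

\begin{lemma}\label{lin}
A wave $z$ with frequencies in an interval of length $N\ge1$ satisfies
\begin{gather}
 \|z\|_{L^\kappa}+\|Q_Lz\|_{L^\kappa}\ls(\lambda N)^\nu[z]
 \qquad(2\le\kappa\le6),\label{w1}\\
 \|Q_Lz\|_{L^\infty_tL^2_x}+\|Q_Lz\|_{L^2}+L^{1/2}\|z-Q_Lz\|_{L^2}\ls[z].
 \label{w2}
\end{gather}
A background $z$ satisfies
\begin{equation}\label{b1}
 \|Q_Lz\|_{L^\infty}+L\|z-Q_Lz\|_{L^\infty}\ls[z].
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be a wave, $g(t)=U(-t)z(t)$, and
$z^{(n)}(t)=U(t)g(2^{-n}\lfloor2^nt\rfloor)$. Then $z^{(n)}\to z$ for
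almost every $t$, and $z^{(0)}$ consists of three pieces of free
solutions. The difference $z^{(n+1)}-z^{(n)}$ consists of free solutions
$U(t)\phi_k$ on disjoint time intervals of length $2^{-n-1}$, with
$\sum_k\|\phi_k\|_{L^2}^2\le[z]^2$. By \eqref{L6} and Bernstein's
inequality its $L^6$ norm is
$\ls\min\{(\lambda N)^{\nu/2},2^{-n/6}N^{1/3}\}[z]$. Summing over $n$
bounds $\|z\|_{L^6}$, and $\|z\|_{L^2}\ls[z]$ is clear. This gives
\eqref{w1} for $z$. The bounds for $Q_Lz$ follow, because it is an average
of time translates of the waves $U(\sigma)z$, which all have size $[z]$.

The last bound in \eqref{w2} follows by integrating, against
$L|\varphi(L\sigma)|$, the square root of
\[
 \|U(\sigma)z(\cdot-\sigma)-z\|_{L^2}^2
 =\int_0^{|\sigma|}\sum_{k\in\Z}
 \|g(t+(k-1)\sigma)-g(t+k\sigma)\|_{L^2}^2\,dt\le|\sigma|[z]^2 .
\]
For a background, \eqref{low} gives
$\|U(\sigma)z(\cdot-\sigma)-z\|_{L^\infty}\ls|\sigma|[z]$, and \eqref{b1}
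follows in the same way.
\end{proof}

Now let $z_0,\dots,z_n$, $n\le5$, be waves or backgrounds, each with
frequencies in an interval of length $N$, and let $\kappa\ge2$ of them be
waves. Placing the waves in $L^\kappa$ and the backgrounds in $L^\infty$,
we obtain
\begin{equation}\label{prod}
 \iint|z_0\cdots z_n|\ls(\lambda N)^\nu\prod_i[z_i].
\end{equation}

\section{The proof of the trilinear estimate}\label{s:tri}
\noindent
Consider the form
\[
 \Lambda(z_0,\dots,z_3)=\iint\big(z_1z_2\bar z_3-z_1\E(z_2\bar z_3)
 -z_2\E(z_1\bar z_3)\big)\bar z_0 .
\]
Only frequencies with $\xi_0+\xi_3=\xi_1+\xi_2$ contribute to it, and for
these
\[
 \Omega:=\xi_0^2+\xi_3^2-\xi_1^2-\xi_2^2=2(\xi_0-\xi_1)(\xi_0-\xi_2).
\]
The second and third terms of $\Lambda$ involve only $\xi_0=\xi_1$ and
$\xi_0=\xi_2$, respectively. So if $z_i$ has frequencies in $I^N_{m_i}$,
we may assume
\begin{equation}\label{conv}
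 |m_0+m_3-m_1-m_2|\le1 .
\end{equation}

\begin{lemma}\label{cube}
Let $z_i$ be waves or backgrounds with frequencies in $I^N_{m_i}$, where
$z_0$ and at least one other factor are waves. Suppose that
$|m_0-m_1|\le|m_0-m_2|=:K$.
\begin{enumerate}
\item If $|m_0-m_1|\ge2$, then
$|\Lambda|\ls(\lambda N)^\nu N^{-1}|m_0-m_1|^{-\frac12}K^{-\frac12}
\prod_i[z_i]$.
\item If $|m_0-m_1|\le1$ and $N=1$, then
$|\Lambda|\ls\lambda^\nu\big(\lb K\rb^{\nu-\frac12}
+\mathbf 1_{|m_2|\le2}\big)\prod_i[z_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The terms with $\E$ vanish, and
$|\Omega|\ge L:=\frac12N^2|m_0-m_1|K$. Therefore
$\Lambda(Q_Lz_0,\dots,Q_Lz_3)=0$, and
\begin{equation}\label{tele}
 \Lambda(z_0,\dots,z_3)=\sum_{i=0}^3
 \Lambda(Q_Lz_0,\dots,Q_Lz_{i-1},\,z_i-Q_Lz_i,\,z_{i+1},\dots,z_3).
\end{equation}
Let $\kappa\in\{2,3,4\}$ be the number of waves. If $z_i$ is a wave, place
$z_i-Q_Lz_i$ in $L^2$ and the other waves in $L^{2\kappa-2}$. If $z_i$ is
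a background, place the waves in $L^\kappa$. Backgrounds always go into
$L^\infty$. By Lemma \ref{lin} each term is
$\ls(\lambda N)^\nu L^{-1/2}\prod_i[z_i]$.

(2) If $K\le1$ or $|m_2|\le2$, use \eqref{prod}, writing the terms with
$\E$ as averages. Otherwise $m_2,m_3\ne0$ by \eqref{conv}, so we may
assume that $z_2$ and $z_3$ are waves. The third term of $\Lambda$
vanishes, and the second removes the zero frequency of $z_2\bar z_3$. Thus
\[
 \Lambda=\sum_h\Lambda_h,\qquad
 \Lambda_h=\iint z_1\,\Delta_h(z_2\bar z_3)\,\bar z_0,
\]
where $h=2^k/\lambda<2$, $k\ge0$, and $\Delta_h$ projects onto
$h\le|\xi|<2h$. At each time, Bernstein's inequality bounds the
$x$-integral by a constant times
\[
 h^{1/2}\|z_0\|_{L^2}\|z_1\|_{L^\infty}\|z_2\|_{L^2}\|z_3\|_{L^2},
\]
and $\|z_1\|_{L^\infty}\ls\|z_1\|_{L^2}$. Hence
$|\Lambda_h|\ls h^{1/2}\prod_i[z_i]$.

If $L:=hK\ge1$ we can do better. In $\Lambda_h$ we have $|\Omega|\ge L$,
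so \eqref{tele} holds for $\Lambda_h$. In its $i$th term place two waves
in $L^2_t$, including the $i$th factor if that is a wave, and place the
remaining factors in $L^\infty_t$. By \eqref{w2} and \eqref{b1} we gain
$L^{-1/2}$. It remains to note that
$\sum_h\min\{h^{1/2},K^{-1/2}\}\ls K^{-1/2}\log(2K)$.
\end{proof}

\begin{proof}[Proof of \eqref{tri}]
By Lemma \ref{dual} we have to bound $\Lambda(d,v_1,v_2,\partial_xv_3)$
for a test wave $d$. Fix $\nu<\min\{\theta,\frac2p-\frac12\}$.

We partition the space of $(\xi_0,\xi_1,\xi_2)$. Call a cube
$I^N_{m_0}\times I^N_{m_1}\times I^N_{m_2}$ \emph{good} if
\[
 |m_0-m_1|\ge2,\qquad|m_0-m_2|\ge2,\qquad(m_1,m_2)\ne(0,0).
\]
The children of a good cube are good, and every point lies in a large cube
with $m_0=m_1=m_2=0$. So the maximal good cubes, together with the unit
cubes that are not good, partition $\R^3$. For any cube of this partition
the parent is not good, and hence
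\begin{equation}\label{three}
 |m_0-m_1|\le5\quad\text{or}\quad|m_0-m_2|\le5\quad\text{or}\quad
 |m_1|,|m_2|\le1 .
\end{equation}
By the symmetry between $v_1$ and $v_2$ we consider only cubes with
$|m_0-m_1|\le|m_0-m_2|$. Lemma \ref{cube} applies to each of them, because
all those with $N>1$ are good. We apply it to
\[
 z_0=P^N_{m_0}d,\quad z_1=P^N_{m_1}v_1,\quad z_2=P^N_{m_2}v_2,\quad
 z_3=P^N_{m_3}\partial_xv_3,
\]
for the three values of $m_3$ allowed by \eqref{conv}. Let
$\beta,\alpha_1,\alpha_2,\gamma$ be the sequences of Lemma \ref{seq} for
$d,v_1,v_2,v_3$. Then
\[
 \prod_i[z_i]=W\beta(m_0)\alpha_1(m_1)\alpha_2(m_2)\gamma(m_3),\qquad
 W=\Big(\frac{\lb m_0\rb\lb m_3\rb}{\lb m_1\rb\lb m_2\rb}\Big)^{1/2}.
\]
We sum over the cubes of a fixed side $N$.

\emph{Case 1: $|m_0-m_1|\le5$.} Then $m_1=m_0+O(1)$, $m_3=m_2+O(1)$ and
$W\ls1$. The factor $\lb m_0-m_2\rb^{\nu-\frac12}+\mathbf 1_{|m_2|\le2}$
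is bounded in $\ell^{(p/2)'}_{m_2}$, uniformly in $m_0$, because
$\frac12-\nu>1-\frac2p$. H\"older's inequality in $m_2$ and then in $m_0$
bounds the contribution by
\[
 (\lambda N)^\nu N^{-1}\|\beta\|_{\ell^{s'}}\|\alpha_1\|_{\ell^s}
 \|\alpha_2\|_{\ell^p}\|\gamma\|_{\ell^p}.
\]

\emph{Case 2: $|m_0-m_1|>5$.} By \eqref{three} we have $|m_1|,|m_2|\le1$.
So $m_3=-m_0+O(1)$ and $W\ls\lb m_0\rb$, which is cancelled by the gain in
Lemma \ref{cube}(1). The contribution is bounded by
\[
 (\lambda N)^\nu N^{-1}\|\beta\|_{\ell^{s'}}\|\gamma\|_{\ell^s}
 \|\alpha_1\|_{\ell^p}\|\alpha_2\|_{\ell^p}.
\]

If $N>1$, every cube has $m_1\ne0$ or $m_2\ne0$. Splitting the sums
accordingly, we may take the norm of one of $\alpha_1,\alpha_2$ over
$\Z\setminus\{0\}$. By Lemma \ref{seq} the cubes of side $N\geq1$
therefore contribute at most
\[
 (\lambda N)^\nu N^{-1}\cdot N^{\frac12}\cdot N^{2(\frac12-\frac1p)}
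 =\lambda^\nu N^{\nu+\frac12-\frac2p}
\]
times a constant multiple of $\sum_k[v_k]_s\prod_{i\ne k}[v_i]_p$. This is
summable over $N$.
\end{proof}

\section{The proof of the quintilinear estimate}\label{s:qui}
\noindent
To prove \eqref{qui} we bound $\iint v_1\bar v_2v_3\bar v_4v_5\bar d$ for
a test wave $d$. Now call $I^N_{m_1}\times\dots\times I^N_{m_5}$ good if
at least two of the $m_i$ are nonzero. As before, the maximal good cubes
and the unit cubes that are not good partition $\R^5$, and their parents
are not good. So for each of these cubes there is $k$ with $|m_i|\le1$ for
all $i\ne k$. The cube then interacts only with the pieces $P^N_{m_0}d$
with $m_0=\pm m_k+O(1)$. Let $\alpha_i$ be the sequence of Lemma
\ref{seq} for $v_i$. By \eqref{prod}, each interaction is
\[
 \ls(\lambda N)^\nu N^{-2}\beta(m_0)\prod_{i=1}^5\alpha_i(m_i).
\]
Sum over $m_k$ with $\beta\in\ell^{s'}$ and $\alpha_k\in\ell^s$, and bound
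the other $\alpha_i$ in $\ell^p$. If $N>1$, two of the five indices are
nonzero. Lemma \ref{seq} thus gives the factor
\[
 (\lambda N)^\nu N^{-2}\cdot N^{\frac32}\cdot N^{2(\frac12-\frac1p)}
 =\lambda^\nu N^{\nu+\frac12-\frac2p},
\]
which is again summable. This completes the proof of Theorem \ref{multi}.
\qed

\section{The gauge transform}\label{s:gauge}
\noindent
Following \cite{He}, let $\Phi(f)$ be the primitive of $|f|^2-\E|f|^2$
with mean zero, and put $\G f=e^{-i\Phi(f)}f$. The inverse is
$\G^{-1}f=e^{i\Phi(f)}f$, and both maps preserve smoothness.

\begin{lemma}\label{mult}
If multiplication by $G$ has norm at most $A$ on $H^1(\T_\lambda)$, then
$\|Gg\|_{M_s}\le C_sA\|g\|_{M_s}$, with $C_s$ independent of $\lambda$.
\end{lemma}
\begin{proof}
By duality the norm on $H^{-1}$ is at most $A$, and interpolation settles
the case of $M_2=H^{1/2}$. Let $s>2$ and
$a_l=\lb l\rb^{1/2}\|\Pi_lg\|_{L^2}$. We have
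\[
 \|\Pi_j(Gg)\|_{L^2}\ls\|Ge^{-ijx}g\|_{H^{-1}}\le A\|e^{-ijx}g\|_{H^{-1}}.
\]
Since $\lb j\rb\ls\lb l\rb+\lb j-l\rb$, it follows that
\[
 \lb j\rb\|\Pi_j(Gg)\|_{L^2}^2\ls A^2\sum_l
 \Big(\frac{a_l^2}{\lb j-l\rb^2}+\frac1{\lb j-l\rb}\,\frac{a_l^2}{\lb l\rb}\Big).
\]
Take the $\ell^{s/2}$ norm. Young's inequality applies, because
$\lb\cdot\rb^{-2}\in\ell^1$, $\lb\cdot\rb^{-1}\in\ell^{s/2}$ and
$\sum_la_l^2/\lb l\rb\ls\|a\|_{\ell^s}^2$.
\end{proof}

\begin{lemma}\label{gauge}
For fixed $\lambda$, the maps $\G^{\pm1}:M_s\to M_s$ are Lipschitz on
bounded sets. If $v$ is a smooth solution of \eqref{gdnls}, then
$\mu=\E|v(t)|^2$ is constant, and $u(t)=\tau_{2\mu t}\G^{-1}v(t)$ solves
\eqref{dnls}.
\end{lemma}
\begin{proof}
By \eqref{emb}, $\Phi$ is a bounded quadratic map from $M_s$ to the Banach
algebra $H^1$. So the first claim follows from Lemma \ref{mult}.

Since $\E(v\bar v_x)$ is imaginary, \eqref{gdnls} gives
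$\partial_t|v|^2=\partial_x\big(i(\bar vv_x-v\bar v_x)-\frac12|v|^4\big)$,
so $\mu$ is constant. Put $z=\tau_{2\mu t}v$, $\rho=|z|^2$ and
$\Phi=\Phi(z)$. Then $u=e^{i\Phi}z$ and $\Phi_x=\rho-\mu$, and
\[
 z_t=iz_{xx}+2\mu z_x+\cN(z),\qquad
 \Phi_t=(1-\E)\big(i(\bar zz_x-z\bar z_x)-\tfrac12\rho^2+2\mu\rho\big).
\]
The second identity yields
$i\Phi_tz=-\cN(z)-\rho z_x+i\mu(\rho-\mu)z$. Hence
\[
 e^{-i\Phi}u_t=iz_{xx}+(2\mu-\rho)z_x+i\mu(\rho-\mu)z
 =e^{-i\Phi}\big(iu_{xx}+(\rho u)_x\big).\qedhere
\]
\end{proof}

The dilation $u\mapsto\lambda^{-1/2}u(t/\lambda^2,x/\lambda)$ maps
solutions of \eqref{dnls} on $\T$ to solutions on $\T_\lambda$. For fixed
$\lambda$ it is an isomorphism from $\Hh{r}(\T)$ onto $M_{r'}$. The next
lemma describes the dilated and gauged datum uniformly in $\lambda$. Fix
$0<\theta<\frac1{2p}$ and an integer $n\ge\frac1{2\theta}$.

\begin{lemma}\label{data}
Let $\|u_0\|_{\Hh{q}}\le R$ and $\phi=\lambda^{-1/2}u_0(\cdot/\lambda)$.
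Suppose that $\delta:=R\lambda^{\theta-\frac1p}\le\lambda^{-\theta}$. Then
$\G\phi=b_0+w_0$, where $b_0$ has frequencies $|\xi|\le5^{-n-2}$ and
\[
 \|b_0\|_{L^\infty}+\|w_0\|_{M_p}\ls\delta .
\]
\end{lemma}
\begin{proof}
Write $\phi=f+g$, where $f$ is the part with frequencies
$|\xi|\le\lambda^{-\theta}$. By H\"older's inequality,
$\|f\|_{L^\infty}\ls\lambda^{-1/2}\sum_{|k|\le\lambda}|\widehat u_0(k)|
\ls\delta$. Each block $I^1_j$ contains $\lambda$ frequencies $k/\lambda$,
and those present in $g$ satisfy $\lb j\rb\ls\lambda^{\theta-1}|k|$. Hence
$\|g\|_{M_p}\ls\lambda^{\frac{\theta-1}2}\lambda^{\frac12-\frac1p}R
\le\delta$.

Let $G=e^{-i\Phi(\phi)}$. Then $G'=-i(\omega+\psi)G$ with
$\omega=|f|^2-\E|\phi|^2$ and $\psi=|\phi|^2-|f|^2$. By \eqref{emb},
$\|\omega\|_{L^\infty}+\|\psi\|_{L^2}\ls\delta^2$. So multiplication by
$G$ has norm $O(1)$ on $H^1$, and $\|Gg\|_{M_p}\ls\delta$ by Lemma
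\ref{mult}.

Let $P$ be a Fourier multiplier with a fixed smooth symbol, equal to $1$
near $0$ and supported in $|\xi|\le5^{-n-2}$. Put $b_0=P(G\phi)$ and
$w_0=(1-P)(G\phi)$. Then
$\|b_0\|_{L^\infty}\ls\|f\|_{L^\infty}+\|g\|_{L^2}\ls\delta$, and it
remains to prove $\|(1-P)(Gf)\|_{H^1}\ls\delta$.

Define $f_0=f$ and $f_{k+1}=f_k'-i\omega f_k$. Then $f_k$ has frequencies
$|\xi|\le(2k+1)\lambda^{-\theta}$, so Bernstein's inequality gives
$\|f_k\|_{L^\infty}\ls\lambda^{-k\theta}\delta$ for $k\le n$. From
$(Gf_k)'=Gf_{k+1}-i\psi Gf_k$ we obtain
\[
 \|(1-P)(Gf_k)\|_{H^1}\ls\|(1-P)(Gf_k)'\|_{L^2}
 \ls\|(1-P)(Gf_{k+1})\|_{L^2}+\delta^3 .
\]
Apply this for $k=0,\dots,n-1$, and finish with
$\|Gf_n\|_{L^2}\ls\lambda^{\frac12-n\theta}\delta\le\delta$.
\end{proof}

\section{Proof of well-posedness}\label{s:wp}
\noindent
Let $s=r'$. By Theorem \ref{multi} and density, $\Gamma=\D\cN$ extends to
a continuous real polynomial map from $X_s$ to itself. It commutes with
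translations. If all $x$-derivatives of $v$ lie in $X_s$, frequency
truncation shows that $\Gamma(v)$ is still given by the Duhamel integral.

\begin{theorem}\label{gwp}
There is $c_0=c_0(p,\theta)>0$ with the following property. Let
$u_0\in B_R$, let $\phi$ and $\delta$ be as in Lemma \ref{data}, and
suppose that $\delta\le c_0\lambda^{-\theta}$. Then there is a Lipschitz
map $\Sigma$ from a neighbourhood of $\G\phi$ in $M_s$ to $X_s$ such that
$v=\Sigma(a)$ solves $v=U(t)a+\Gamma(v)$. If $a$ is smooth, then
$\Sigma(a)$ is a smooth solution of \eqref{gdnls} on
$[-1,1]\times\T_\lambda$.
\end{theorem}
\begin{proof}
Take $b_0$ and $w_0$ from Lemma \ref{data}, and form the Picard iterates
\[
 b^{0}=U(t)b_0,\qquad b^{k+1}=U(t)b_0+\D\cN(b^{k}),\qquad 0\le k\le n .
\]
Each step multiplies the frequency range by at most $5$, so they are all
backgrounds. By \eqref{low} and induction, $\|b^k\|_B\ls\delta$ and
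$\|b^{k+1}-b^k\|_B\ls\delta^{2k+3}$. Put $b=b^n$ and $e=b^{n+1}-b^n$. By
\eqref{BX}, $\|e\|_{X_s}\ls\lambda^{1/2}\delta^{2n+3}\le\delta$. For
$a=\G\phi$ and $v=b+w$ the equation becomes
\begin{equation}\label{fix}
 w=U(t)w_0+e+\Gamma(b+w)-\Gamma(b).
\end{equation}

Choose $\eta\in(0,1]$ with $\eta\|w_0\|_{M_s}\le\delta$, and give $X_s$
the equivalent norm $\|w\|_*=\|w\|_{X_p}+\eta\|w\|_{X_s}$. Then
$\|U(t)w_0+e\|_*\le C_1\delta$ with $C_1=C_1(p,\theta)$. Expand
$\Gamma(b+w)-\Gamma(b+\tilde w)$ multilinearly, treating $b$ as a
background. Every term contains the factor $w-\tilde w$. Theorem
\ref{multi}, used for both exponents $s$ and $p$, gives by density
\[
 \|\Gamma(b+w)-\Gamma(b+\tilde w)\|_*
 \le C\lambda^\theta\delta^2\|w-\tilde w\|_*
 \qquad\text{if }\|w\|_*,\|\tilde w\|_*\le3C_1\delta,
\]
with $C$ independent of $\eta$ and $\lambda$. For small $c_0$ we have
$C\lambda^\theta\delta^2\le\frac12$. So \eqref{fix} has a solution with
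$\|w\|_*\le2C_1\delta$, and the derivative of $\Gamma$ at $v=b+w$ has norm
at most $\frac12$. By the inverse function theorem, $\mathrm{id}-\Gamma$
is a $C^\infty$ diffeomorphism from a neighbourhood of $v$ onto a
neighbourhood of $U(t)\G\phi$. Define
$\Sigma(a)=(\mathrm{id}-\Gamma)^{-1}(U(t)a)$. This map is smooth, and
hence Lipschitz on a small open ball around $\G\phi$.

For regularity we use the parameter trick (cf.\ \cite{An}). For $a$ in
this ball and small $h$, local uniqueness gives
$\tau_h\Sigma(a)=\Sigma(\tau_ha)$. If $a$ is smooth, the right side is a
smooth function of $h$ with values in $X_s$. So all $x$-derivatives of
$\Sigma(a)$ lie in $X_s$, and the equation gives smoothness in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\theta$ so that $\frac1p-2\theta=\frac2{2p+\varepsilon}$, and let
$\lambda=\lfloor T^{-1/2}\rfloor\ge\frac12T^{-1/2}$. The hypothesis of
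Theorem \ref{gwp} reads $R\le c_0\lambda^{2/(2p+\varepsilon)}$. It holds
if $T\le cR^{-2p-\varepsilon}$ with $c$ small.

\emph{Existence and continuity.} Undo the dilation in
$\G^{-1}\circ\Sigma\circ\G$. Since $\lambda^{-2}\ge T$, we obtain near
each $u_0\in B_R$ a Lipschitz map $\tilde S$ with values in
$C([-T,T],\Hh{r})$. Write $\tilde S_tf=(\tilde Sf)(t)$ and
$\mu(f)=\E|f|^2$, and define
\begin{equation}\label{S}
 (Sf)(t)=S_tf=\tau_{2\mu(f)t}\,\tilde S_tf .
\end{equation}
Translations are isometric and strongly continuous on $\Hh{r}$. Hence $S$
is continuous, and it is Lipschitz on sets where $\mu$ is constant. By
Lemma \ref{gauge} it maps smooth data to smooth solutions of
\eqref{dnls}. Smooth data are dense and $\Hh{r}\subset L^4$, so Duhamel's
formula $u=U(t)f+\D\partial_x(|u|^2u)$ passes to the limit and holds for
every $u=Sf$.

\emph{Uniqueness.} Let $u_1,u_2$ be smooth solutions and $y=u_1-u_2$. Then
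$|u_1|^2u_1-|u_2|^2u_2=Ay+B\bar y$ with $A=|u_1|^2+|u_2|^2$ and
$B=u_1u_2$. Integration by parts gives
\[
 \frac d{dt}\|y\|_{L^2}^2=\int A_x|y|^2+\operatorname{Re}\int B_x\bar y^2,
\]
so $y(0)=0$ implies $y=0$ by Gronwall's lemma. Consequently the locally
defined maps $S$ agree on smooth data, and by continuity they agree on
overlaps. They define $S$ and $\tilde S$ on all of $B_R$, and (1) and (2)
follow.

\emph{Failure of uniform continuity.} As in \cite{He,GH}, the cause is the
translation in \eqref{S}. Norms are now those of $\Hh{r}$. Any nonempty
open subset of $B_R$ contains a ball $O$, centred at a trigonometric
polynomial $\phi\ne0$, on which $\tilde S$ is Lipschitz. By continuity
there are $t\in(0,T]$ and a smaller concentric ball $O'$, of radius
$2\varrho$, with $\tilde S_tO'\subset O$. On smooth data, uniqueness and
conservation of $\mu$ show that $\tilde S_t$ commutes with translations
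and that $\tilde S_{-t}\tilde S_t=\mathrm{id}$ on $O'$. Hence
$\|\tilde S_tf-\tilde S_tg\|\ge c_1\|f-g\|$ for smooth $f,g\in O'$, with
some $c_1>0$.

Let $f_k=\phi+\varrho e_k$, where $e_k$ is the positive multiple of
$e^{ikx}$ with norm $1$. Let $g_k$ be the positive multiple of $f_k$ with
$2t(\mu(g_k)-\mu(f_k))=\pi/k$. Since $\mu(f_k)\to\mu(\phi)>0$, we have
$\|g_k-f_k\|\to0$. For large $k$ the functions $f_k$, $g_k$ and
$\tau_{\pi/k}g_k$ lie in $O'$, and $\tau_{\pi/k}e_k=-e_k$. Therefore
\[
 \|S_tg_k-S_tf_k\|=\|\tilde S_t\tau_{\pi/k}g_k-\tilde S_tf_k\|
 \ge c_1\|\tau_{\pi/k}g_k-f_k\|\ge2c_1\varrho .
\]
This proves (3).
\end{proof}

\end{document}
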